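# The decomposition theorem for universal quiver Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Esposito and Marietti characterized the supports of the family of linear degenerations of the complete flag variety over its flat irreducible locus, and asked for the multiplicity spaces. We determine all supports and all graded multiplicity spaces for every Dynkin quiver and all dimension vectors, over the whole representation space. Each nonzero multiplicity space is the cohomology of a quiver Grassmannian of one rigid module, the homology of a general complex $\tau^{-1}M\to M\to\tau M$. We deduce this from a multiplicity formula valid for every finite quiver.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients for sheaves and cohomology. Let $Q$ be a finite quiver and $W=\bigoplus W_i$ a graded vector space of dimension vector $d$. Let $R$ be the space of representations of $Q$ on $W$, with its action of $G=\prod GL(W_i)$. For $e\le d$, the universal quiver Grassmannian is
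$$\pi_e:X_e=\{(U,M): M\in R,\ U\in \mathrm{Gr}_e(M)\}\longrightarrow R .$$
The variety $X_e$ is smooth and $\pi_e$ is projective. Put $L_e=\pi_{e*}\mathbb Q[\dim X_e]$. For a Dynkin quiver, the decomposition theorem [BBD] gives
$$L_e\cong\bigoplus_{\mathcal O_M\subset R} IC(\mathcal O_M)\otimes V_{M,e},$$
where the $V_{M,e}$ are graded vector spaces. The orbit $\mathcal O_M$ is a *support* if $V_{M,e}\neq0$.

### Previous results

The *flag case* is $Q=(1\to\cdots\to n)$, $d_i=n+1$, $e_i=i$. Its flat irreducible locus $\mathcal U_n\subset R$ consists of the representations whose maps all have corank at most one [CFFFR].

- Fang and Reineke [FR1] parametrized the supports in $\mathcal U_n$ by Motzkin paths. They left open the multiplicities, and also the supports in the larger flat locus.
- Cerulli Irelli, Esposito and Marietti [CEM] showed that the supports in $\mathcal U_n$ are the multisegments without linked triples. They posed the problem of characterizing the spaces $V_{M,e}$.
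- For acyclic quivers, Bi [Bi] restated the multiplicities as coefficients of dual canonical basis elements in a shuffle algebra.
- In equioriented type $A$, the Fourier dual of $\pi_e$ maps to a variety of complexes. This is the geometry of graded quiver varieties of type $A_1$; see [FR2, FKR]. Its multiplicities are coefficients of the known $q,t$-characters of simple modules over quantum affine $\mathfrak{sl}_2$ [N1], which can be expressed through quiver Grassmannians [Sh].

### Results

Let $Q$ be Dynkin and let $\tau$ be the Auslander–Reiten translation. Call $M$ **excessive** if every composite of homomorphisms $\tau^{-1}M\to M\to\tau M$ is zero. By the Auslander–Reiten formulas, each $\xi\in\mathrm{Ext}^1(M,M)^*$ determines maps
$$\tau^{-1}M\xrightarrow{\ \psi_\xi\ }M\xrightarrow{\ \phi_\xi\ }\tau M .$$

**Theorem 1.** *Let $Q$ be of type $A$, $D$ or $E$, with any orientation, and let $M\in R$.*

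*(a) $\mathcal O_M$ is a support of $\pi_e$ for some $e$ if and only if $M$ is excessive.*

*(b) Let $M$ be excessive and $\xi$ general. Then $N_M=\ker\phi_\xi/\operatorname{im}\psi_\xi$ is rigid. If $u$ is the dimension vector of $\operatorname{im}\psi_\xi$, then for every $e$*
$$V_{M,e}\cong H^*(C)[\dim C],\qquad C=\mathrm{Gr}_{e-u}(N_M).$$
*In particular, $\mathcal O_M$ is a support of $\pi_e$ exactly when $N_M$ has a subrepresentation of dimension vector $e-u$.*

*(c) If $M$ is excessive, the characteristic cycle of $IC(\mathcal O_M)$ is irreducible.*

The conclusion of (c) fails for arbitrary $M$, already in type $A_5$ [KSa].

Now let $Q=(1\to\cdots\to n)$, so that representations are multisegments. As in [CEM], a pair $([k,l],[k',l'])$ is *linked* if $k<k'\le l+1\le l'$. A triple $([k,l],[k',l'],[k'',l''])$ is *linked* if both consecutive pairs are linked and $k''\le l+2$.

Count the segments of $M$ with multiplicity. Let $r_i(M)$ be the largest size of a set of linked pairs $(\Delta,\Delta')$ with $i\in\Delta$ and $i+1\in\Delta'$, in which the first members are distinct and the second members are distinct. Thus $r_0=r_n=0$. Write $g(u,v)$ for the Gaussian binomial $\binom{u+v}{u}_q$ if $u,v\ge0$, and put $g(u,v)=0$ otherwise.

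**Theorem 2.** *Let $Q=(1\to\cdots\to n)$ and let $d,e$ be arbitrary.*

*(a) $M$ is excessive if and only if it has no linked triple. The map $M\mapsto r(M)$ is a bijection from excessive multisegments of weight $d$ to sequences of nonnegative integers with $r_0=r_n=0$ and $h_i:=d_i-r_{i-1}-r_i\ge0$.*

*(b) For such $M$, put $x_i=e_i-r_i$ and $y_i=h_i-x_i$ for $1\le i\le n$, and $x_0=y_{n+1}=0$. Let $p(i)$ be the largest $j<i$ with $h_j\le h_i$, or $0$ if there is none. Let $s(i)$ be the smallest $j>i$ with $h_j<h_i$, or $n+1$ if there is none. Up to the shift centering it in degree zero, $V_{M,e}$ has Poincaré polynomial*
$$\prod_{i=1}^n g\big(x_i-x_{p(i)},\ y_i-y_{s(i)}\big),\qquad \deg q=2. \tag{1}$$

**Corollary 3.** *In the flag case, the supports in the whole of $R$ correspond to the sequences $r$ satisfying*
$$0\le r_i\le\min(i,n-i),\qquad r_{i-1}+r_j\le j-i+\max_{i\le k\le j}(r_{k-1}+r_k)\quad(1\le i\le j\le n). \tag{2}$$
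*Their multiplicities are given by (1). Such a support lies in the flat locus if and only if*
$$\max_{i\le k\le j}(r_{k-1}+r_k)\le r_{i-1}+r_j+j-i+1\quad(1\le i<j\le n). \tag{3}$$
*It lies in $\mathcal U_n$ if and only if $r$ is a Motzkin path, and every Motzkin path occurs.*

**What is new.** The main new results are Theorem 1 and its source, Theorem 4 below, which holds for all quivers. The criterion of [CEM] is extended from $\mathcal U_n$ to all representations of all Dynkin quivers. Corollary 3 contains the main theorems of [FR1] and [CEM] and settles the two questions left open in [FR1]. The polynomials (1) can also be obtained from the $\mathfrak{sl}_2$ theory cited above, and I claim no novelty for them as polynomials.

The Fourier transform is used here in the spirit of Nakajima [N2] and Kimura–Qin [KQ]. Its algebraic counterpart in the flag case is already in [FR1]. Computing multiplicities by an intersection form is standard [CG, Chapter 8]. Detecting subrepresentations of general representations by a top Chern class is an idea of Crawley-Boevey [CB].

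## 2. A formula for every quiver

In this section $Q$ is any finite quiver; loops and oriented cycles are allowed. Sums over $i\to j$ run over arrows. For graded spaces or bundles put
$$\mathrm{Hom}_0(P,P')=\bigoplus_i\mathrm{Hom}(P_i,P'_i),$$
$$R(P,P')=\bigoplus_{i\to j}\mathrm{Hom}(P_i,P'_j),\qquad R^{op}(P,P')=\bigoplus_{i\to j}\mathrm{Hom}(P_j,P'_i).$$
The pairing $\langle M,\xi\rangle=\sum_\rho\operatorname{tr}(\xi_\rho M_\rho)$ identifies $R^*$ with $R^{op}(W,W)$. Put
$$\mu(M,\xi)_i=\sum_{\rho:i\to j}\xi_\rho M_\rho-\sum_{\rho:k\to i}M_\rho\xi_\rho .$$
Then $\mu(M,\xi)=0$ means that $\xi$ is conormal to $GM$ at $M$, or equivalently that $M$ is conormal to $G\xi$ at $\xi$.

Define graded subspaces of $W$ by
$$(\operatorname{im}\xi)_i=\sum_{\rho:i\to j}\operatorname{im}\xi_\rho,\qquad(\ker\xi)_j=\bigcap_{\rho:i\to j}\ker\xi_\rho .$$
For dimension vectors $a,b$ let
$$Z_{a,b}=\{\xi\in R^*:\ \operatorname{im}\xi\subset\ker\xi,\ \dim\operatorname{im}\xi=a,\ \dim W/\ker\xi=b\},$$
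$$h=d-a-b,\qquad \alpha_i=\sum_{i\to j}b_j-a_i,\qquad \beta_j=\sum_{i\to j}a_i-b_j .$$
Call $(a,b)$ *admissible* if $h,\alpha,\beta\ge0$.

**Lemma.** *$Z_{a,b}$ is nonempty exactly when $(a,b)$ is admissible. It is then smooth and irreducible, with conormal bundle*
$$\Lambda_{a,b}=\{(M,\xi):\ \xi\in Z_{a,b},\ \mu(M,\xi)=0,\ M(\operatorname{im}\xi)\subset\ker\xi\}.$$

*Proof.* Consider the $G$-homogeneous variety of graded flags $A\subset S\subset W$ with $\dim A=a$ and $\dim W/S=b$. It is nonempty exactly when $h\ge0$. The variety $Z_{a,b}$ is the open subset of the vector bundle $R^{op}(W/S,A)$ on which every map $\bigoplus_{i\to j}W_j/S_j\to A_i$ is surjective and every map $W_j/S_j\to\bigoplus_{i\to j}A_i$ is injective. Taken separately, these open conditions are nonempty exactly when $\alpha_i\ge0$ and $\beta_j\ge0$, respectively. The bundle is smooth and irreducible, so the first assertions follow.

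By homogeneity, $T_\xi Z_{a,b}=T_\xi(G\xi)+R^{op}(W/S,A)$. The annihilators of the two summands are given by $\mu(M,\xi)=0$ and by $M(A)\subset S$. ∎

We use the Fourier–Sato transform $\mathfrak F$, normalized to preserve perversity. It has the following properties [KS, §3.7, Theorem 5.5.5, Proposition 10.3.18].

- It is an equivalence between $\mathbb C^*$-conic constructible complexes on a vector bundle and on its dual.
- It is compatible with base change, hence with group actions, and with proper direct image along the base.
- It sends the perverse constant sheaf of a subbundle to that of its annihilator.
- It preserves singular supports under $T^*R=R\times R^*=T^*R^*$.

For admissible $(a,b)$ put $P_{a,b}=\mathfrak F^{-1}IC(Z_{a,b})$. These are pairwise non-isomorphic simple perverse sheaves on $R$, and they do not depend on $e$.

Suppose that $a\le e\le d-b$. Let $F=\prod_i\mathrm{Gr}(e_i-a_i,h_i)$, with tautological subbundles $\mathcal S_i$ and quotient bundles $\mathcal Q_i$. Put
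$$E=R(\mathcal S,\mathcal Q)\oplus\bigoplus_i(\mathcal S_i^*)^{\oplus\alpha_i}\oplus\bigoplus_i\mathcal Q_i^{\oplus\beta_i}.$$

For a pair $(M,\xi)$, let $I$ be the subrepresentation of $M$ generated by $\operatorname{im}\xi$. Let $K$ be the largest subrepresentation of $M$ contained in $\ker\xi$. Put
$$C_e(M,\xi)=\{U\in\mathrm{Gr}_e(M):\operatorname{im}\xi\subset U\subset\ker\xi\}.$$
This variety is empty unless $I\subset K$, in which case it equals $\mathrm{Gr}_{e-\dim I}(K/I)$. Write $H^*_{\rm taut}$ for the subring of cohomology generated by the Chern classes of the tautological bundles.

**Theorem 4.** *For every finite quiver and all $e\le d$,*
$$L_e\cong\bigoplus_{\substack{(a,b)\ \mathrm{admissible}\\ a\le e\le d-b}}P_{a,b}\otimes V_{a,b}^e,\qquad V^e_{a,b}=\frac{H^*(F)}{\operatorname{Ann}c_{\rm top}(E)}\,[\dim F-\operatorname{rk}E]. \tag{4}$$
*Moreover, for general $(M,\xi)\in\Lambda_{a,b}$ the following hold.*

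*(i) $C=C_e(M,\xi)$ is smooth and $V^e_{a,b}\cong H^*_{\rm taut}(C)[\dim C]$. Thus $P_{a,b}$ occurs exactly when $C\ne\emptyset$.*

*(ii) If $I\subset K$, then $K/I$ is a general representation of its dimension vector. That is, it lies in any prescribed dense open invariant subset of its representation space.*

For non-Dynkin quivers the theorem specifies the simple summands through their Fourier transforms. I do not compute their supports and local systems on $R$ in that generality.

*Proof.* **Step 1: the Fourier transform.** The variety $X_e$ is a subbundle of the trivial bundle with fibre $R$ over $\prod\mathrm{Gr}(e_i,W_i)$. Its annihilator is
$$\check X=\{(U,\xi):\operatorname{im}\xi\subset U\subset\ker\xi\},$$
the total space of $R^{op}(W/U,U)$. Let $\check\pi:\check X\to R^*$ be the projection. Then
$$\mathfrak FL_e\cong\check L:=\check\pi_*\mathbb Q[\dim\check X].$$
The image of $\check\pi$ is the disjoint union of the $Z_{a,b}$ with $a\le e\le d-b$. Over $Z=Z_{a,b}$, the preimage $\tilde Z$ is a fibre product of Grassmann bundles, with fibre $F$.

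**Step 2: the summands.** By Leray–Hirsch, the cohomology sheaves of $\check L$ are constant on each $Z_{a,b}$. The same therefore holds for every direct summand of $\check L$.

By the decomposition theorem, $\check L$ is a sum of shifted simple perverse sheaves. For each of them, the set of points with nonzero stalk is a union of strata $Z_{a,b}$ and has irreducible closure. One stratum is dense in this closure, and the generic local system on it is constant. Hence
$$\check L\cong\bigoplus_Z IC(Z)\otimes V_Z$$
for some graded vector spaces $V_Z$, where $Z$ runs over these strata.

**Step 3: the intersection form.** Let $i:Z\hookrightarrow R^*$ be a stratum and $\xi\in Z$ a general point. Consider the map on cohomology stalks at $\xi$ induced by $i^!\to i^*$. It is an isomorphism for $IC(Z)$. It is zero for $IC(Z')$ with $Z'\neq Z$, since its source then lies in degrees $>-\dim Z$ and its target in degrees $<-\dim Z$. So for $\check L$ its image is $V_Z[\dim Z]$.

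The inclusion $\tilde\imath:\tilde Z\hookrightarrow\check X$ is an embedding of smooth varieties, of codimension $c=\dim\check X-\dim Z-\dim F$. The morphism $\tilde\imath^!\mathbb Q=\mathbb Q[-2c]\to\mathbb Q$ is the Euler class of its normal bundle $\nu$. By proper base change, the map on stalks for $\check L$ is multiplication by $c_{\rm top}(\nu|_F)$ on $H^*(F)$. Comparing degrees gives
$$V_Z^m\cong c_{\rm top}(\nu|_F)\cdot H^{m+\dim F-c}(F). \tag{5}$$

**Step 4: the normal bundle.** Put $A=\operatorname{im}\xi$ and $S=\ker\xi$. On $F$ we have $\mathcal S=U/A$ and $\mathcal Q=S/U$. The variety $\tilde Z$ is open in the bundle $R^{op}(W/S,A)$ over the variety of flags $A\subset U\subset S$. So in the Grothendieck group of $F$,
$$T\check X=\mathrm{Hom}_0(U,W/U)+R^{op}(W/U,U),$$
$$T\tilde Z=\mathrm{Hom}_0(U,W/U)+\mathrm{Hom}_0(A,\mathcal S)+\mathrm{Hom}_0(\mathcal Q,W/S)+R^{op}(W/S,A).$$
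Substitute $U=A+\mathcal S$ and $W/U=\mathcal Q+W/S$. The bundles $A$ and $W/S$ are trivial on $F$, so
$$\nu|_F=R^{op}(\mathcal Q,\mathcal S)+\sum_i\alpha_i\mathcal S_i+\sum_i\beta_i\mathcal Q_i^*=E^*.$$
Together with (5), this proves (4).

**Step 5: conormal vectors give sections of $E$.** Choose a graded splitting $W=A\oplus Y\oplus B$ with $S=A\oplus Y$. The only nonzero block of $\xi$ is $B\to A$. By the Lemma, $(M,\xi)\in\Lambda_{a,b}$ exactly when $M^{A\to B}=0$ and $\mu(M,\xi)=0$. Given the first condition, the second consists of the equations
$$\sum_{\rho:i\to j}\xi_\rho M_\rho^{Y\to B}=0\ \text{ for each }i,\qquad \sum_{\rho:i\to j}M_\rho^{A\to Y}\xi_\rho=0\ \text{ for each }j,$$
together with linear equations involving only $M^{A\to A}$ and $M^{B\to B}$.

Thus the block $N=M^{Y\to Y}$ is arbitrary. The blocks $M^{Y\to B}$ and $M^{A\to Y}$ amount to arbitrary maps
$$\kappa_i:Y_i\to\ker\Big(\bigoplus_{i\to j}B_j\to A_i\Big)\cong\mathbb C^{\alpha_i},$$
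$$\iota_j:\mathbb C^{\beta_j}\cong\operatorname{coker}\Big(B_j\to\bigoplus_{i\to j}A_i\Big)\to Y_j .$$
Let $\Gamma$ be the vector space of all triples $\gamma=(N,\kappa,\iota)$. The conormal space at $\xi$ maps linearly onto $\Gamma$. The choices above can be made algebraically on an open subset of $Z$, so a general point of $\Lambda_{a,b}$ gives a general $\gamma$.

For $U'\subset Y$, the subspace $A\oplus U'$ is a subrepresentation of $M$ exactly when
$$N(U')\subset U',\qquad \kappa(U')=0,\qquad \operatorname{im}\iota\subset U'. \tag{6}$$
These conditions say that the section of $E$ defined by $\gamma$ vanishes at $U'$. So $C$ is the zero locus of this section. The sections coming from $\Gamma$ generate $E$ at every point.

**Step 6: proof of (i).** The universal zero locus $\mathcal C\subset F\times\Gamma$ is a vector bundle over $F$ and is projective over $\Gamma$. By generic smoothness, a general section is transverse to the zero section. Hence $C$ is smooth of pure dimension $\dim F-\operatorname{rk}E$, or empty. If $j:C\hookrightarrow F$ is the inclusion, then
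$$\int_F c_{\rm top}(E)\,xy=\int_C j^*x\cdot j^*y\qquad(x,y\in H^*(F)). \tag{7}$$

By the global invariant cycle theorem [D, 4.1.1], the image of $H^*(\mathcal C)=H^*(F)$ in $H^*(C)$ is the space of monodromy invariants. The monodromy is semisimple [D, 4.2.6] and preserves the Poincaré pairing. Hence that pairing is nondegenerate on the invariants.

By (7) and Poincaré duality on $F$, it follows that $c_{\rm top}(E)x=0$ if and only if $j^*x=0$. Tautological Chern classes generate $H^*(F)$, so $\operatorname{im}j^*=H^*_{\rm taut}(C)$. This proves (i).

**Step 7: proof of (ii).** Let $I(\gamma)$ be the subrepresentation of $N$ generated by $\operatorname{im}\iota$, and $K(\gamma)$ the largest subrepresentation contained in $\ker\kappa$. By (6), $I\subset K$ if and only if $I(\gamma)\subset K(\gamma)$. In that case $I=A\oplus I(\gamma)$, $K=A\oplus K(\gamma)$, and $K/I\cong K(\gamma)/I(\gamma)$.

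Assume that this inclusion holds generically. Choose a dense open $\Gamma'\subset\Gamma$ on which it holds and on which $I(\gamma)$ and $K(\gamma)$ have constant dimension vectors. Let $\Omega$ be the prescribed dense open set. The set $\Gamma''=\{\gamma\in\Gamma':K(\gamma)/I(\gamma)\in\Omega\}$ is open, so it suffices to show that it is nonempty.

Fix $\gamma_0\in\Gamma'$, with subspaces $I_0\subset K_0$. Let $\Gamma_0\subset\Gamma$ be the linear subspace on which $N$ preserves $I_0$ and $K_0$, $\operatorname{im}\iota\subset I_0$, and $\kappa(K_0)=0$. For $\gamma$ in the nonempty open subset $\Gamma_0\cap\Gamma'$ of $\Gamma_0$, we have $I(\gamma)\subset I_0$ and $K(\gamma)\supset K_0$. Both are equalities, by dimension. The linear map $\Gamma_0\to R(K_0/I_0,K_0/I_0)$ is surjective, so the preimage of $\Omega$ meets $\Gamma_0\cap\Gamma'$. Hence $\Gamma''\ne\emptyset$. ∎

## 3. Proof of Theorem 1

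Let $Q$ be Dynkin. Then $G$ has finitely many orbits on $R$ and on $R^*$. The orbits are conic and have connected stabilizers, so the simple equivariant perverse sheaves are the $IC$ sheaves of orbits.

### 3.1. Dual orbits

The variety $\mu^{-1}(0)$ is the union of the conormal bundles of the orbits in $R$, and also of those in $R^*$. Each of these bundles has dimension $\dim R$. This gives a bijection $\mathcal O\mapsto\mathcal O^\vee$ with
$$\Lambda_{\mathcal O}:=\overline{T^*_{\mathcal O}R}=\overline{T^*_{\mathcal O^\vee}R^*}.$$
We need the known identity (compare [EM])
$$\mathfrak F\,IC(\mathcal O)\cong IC(\mathcal O^\vee). \tag{8}$$
To prove it, write $\mathfrak F\,IC(\mathcal O)=IC((\sigma\mathcal O)^\vee)$, where $\sigma$ is a permutation of the orbits. Since $\mathfrak F$ preserves singular supports, $\Lambda_{\sigma\mathcal O}$ lies in the singular support of $IC(\mathcal O)$. Hence $\sigma\mathcal O\subset\overline{\mathcal O}$. A permutation of a finite poset with $\sigma(x)\le x$ for all $x$ is the identity.

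### 3.2. The subrepresentations $I$ and $K$

The space $\mathrm{Ext}^1(P,P')$ is naturally the cokernel of $\mathrm{Hom}_0(P,P')\to R(P,P')$. Thus $\mathrm{Ext}^1(M,M)^*=\{\xi:\mu(M,\xi)=0\}$. The Auslander–Reiten formulas are natural isomorphisms
$$\mathrm{Hom}(\tau^{-1}P',P)\cong\mathrm{Ext}^1(P,P')^*\cong\mathrm{Hom}(P',\tau P).$$

Let $U\subset M$ be a subrepresentation. By naturality, $\phi_\xi(U)=0$ exactly when $\xi$ kills the image of $\mathrm{Ext}^1(M,U)$. This means that $\xi$ annihilates $R(W,U)$, that is, $U\subset\ker\xi$. Dually, $\operatorname{im}\psi_\xi\subset U$ exactly when $\xi$ annihilates $R(W/U,W)$, that is, $\operatorname{im}\xi\subset U$. Therefore
$$K=\ker\phi_\xi,\qquad I=\operatorname{im}\psi_\xi .$$

We claim that
$$M\text{ is excessive}\iff I\subset K\text{ for all }\xi\iff I\subset K\text{ for general }\xi. \tag{9}$$
The second equivalence holds because $\phi_\xi\psi_\xi=0$ is a closed condition. The implication from left to right in the first is immediate.

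Suppose that $M$ is not excessive, and decompose $M=\bigoplus M_t$ into indecomposables. There is a nonzero composite
$$\tau^{-1}M_t\xrightarrow{v}M_s\xrightarrow{w}\tau M_r .$$
Since indecomposables are rigid, $s\ne t$. Let $\xi$ be the sum of the elements of $\mathrm{Ext}^1(M_s,M_t)^*$ and $\mathrm{Ext}^1(M_r,M_s)^*$ corresponding to $v$ and $w$. Then $\psi_\xi$ restricts to $v$ on $\tau^{-1}M_t$, and $\phi_\xi$ restricts to $w$ on $M_s$. So $\phi_\xi\psi_\xi\neq0$, which proves (9).

### 3.3. Parts (a) and (b)

Put $\mathcal O=\mathcal O_M$. By $G$-equivariance, $(M,\xi)$ is a general point of $\Lambda_{\mathcal O}$ when $\xi\in\mathrm{Ext}^1(M,M)^*$ is general.

Suppose $V_{M,e}\ne0$. By (4) and (8), $\mathcal O^\vee$ is dense in some $Z_{a,b}$, so $\Lambda_{\mathcal O}=\overline{\Lambda_{a,b}}$. By Theorem 4(i), $C_e(M,\xi)\ne\emptyset$ for general $\xi$. Hence $I\subset K$, and $M$ is excessive by (9).

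Conversely, let $M$ be excessive. Every $(M',\xi)\in T^*_{\mathcal O}R$ satisfies $\operatorname{im}\xi\subset I\subset K\subset\ker\xi$. So $\mathcal O^\vee$ lies in some $Z_{a,b}$, and by the Lemma all such pairs with $\xi\in\mathcal O^\vee$ lie in $\Lambda_{a,b}$. These pairs are dense in $\Lambda_{\mathcal O}$. Both $\Lambda_{\mathcal O}$ and $\overline{\Lambda_{a,b}}$ are irreducible of dimension $\dim R$, so they coincide. Thus $IC(\mathcal O)=P_{a,b}$ by (8).

By Theorem 4(ii), $N_M=K/I$ lies in the open orbit of its representation space, so it is rigid. By Theorem 4(i),
$$V_{M,e}\cong H^*_{\rm taut}(C)[\dim C],\qquad C=\mathrm{Gr}_{e-u}(N_M).$$
If $a\le e\le d-b$ fails, both sides vanish.

Finally, $H^*_{\rm taut}(C)=H^*(C)$, as is known from [CEFR]. Indeed, $C$ is the general fibre of a universal quiver Grassmannian, whose total space is a vector bundle over a product of Grassmannians. The monodromy over the open orbit is trivial because the stabilizer is connected. The invariant cycle theorem now gives the equality.

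This proves (b). For $e=u$ the variety $C$ is a point, which completes (a).

### 3.4. Part (c)

Choose $e$ with $V_{M,e}\ne0$. By (8), it suffices to show that every simple summand of $\check L$ has irreducible characteristic cycle.

Let $\mathcal O'\subset R^*$ be an orbit and $(M',\xi)$ a general point of its conormal bundle. Let $\Sigma$ be a small normal slice to $\mathcal O'$ at $\xi$, and let $f(\eta)=\langle M',\eta-\xi\rangle$ on $\Sigma$. For an equivariant complex $P$, let $m(P)$ be the total dimension of the stalk at $\xi$ of the vanishing cycles $\Phi_f(P|_\Sigma)$.

The number $m(P)$ is additive on direct sums and invariant under shifts. For perverse $P$, it is the multiplicity of the conormal variety of $\mathcal O'$ in the characteristic cycle. The summand $IC(\mathcal O')\otimes V_{M',e}$ contributes $\dim V_{M',e}=\dim H^*(C)$ to $m(\check L)$, where $C=C_e(M',\xi)$. So it suffices to prove
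$$m(\check L)=\dim H^*(C), \tag{10}$$
since all other summands must then contribute zero.

By equivariance, $\tilde\Sigma=\check\pi^{-1}(\Sigma)$ is smooth. Put $\tilde f=f\circ\check\pi$ and $F=\check\pi^{-1}(\xi)$. Vanishing cycles commute with proper direct image, so $m(\check L)=\dim H^*(F,\Phi_{\tilde f}\mathbb Q)$.

At $(U,\xi)\in F$, the function $\langle M',-\rangle$ on $\check X$ has zero derivative along the $G$-orbit. The orbit directions span $T\check X$ together with $T\tilde\Sigma$. They also span it together with the fibre $R^{op}(W/U,U)$. Hence $\tilde f$ is critical at $(U,\xi)$ exactly when $M'$ annihilates $R^{op}(W/U,U)$, that is, when $U\in C$.

The scheme-theoretic fibre $F$ is defined by $\operatorname{im}\xi\subset U\subset\ker\xi$, so it is smooth. Its conormal bundle in $\tilde\Sigma$ is therefore generated by $T^*_\xi\Sigma$. Since $M'$ is general, the section $d\tilde f|_F$ of that bundle is transverse to zero.

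Near a point of $C$, write $\tilde f=\sum z_kw_k$, where the $z_k$ are coordinates cutting out $F$. Transversality says that the $z_k$ and $w_k$ together are part of a coordinate system. Thus $\Phi_{\tilde f}\mathbb Q|_F$ is a shifted rank-one local system on $C$.

Quiver Grassmannians of Dynkin type have affine pavings [CEFR]. So each component of the smooth projective variety $C$ is rational, hence simply connected. The local system is therefore trivial, and (10) follows. ∎

## 4. Equioriented type A

### Proof of Theorem 2(a)

Regard $M$ and $\xi$ as endomorphisms of $W$ of degrees $1$ and $-1$. The equation $\mu=0$ says that they commute. Hence $I=\operatorname{im}\xi$ and $K=\ker\xi$. By (9), $M$ is excessive exactly when $\xi^2=0$ for all $\xi$ commuting with $M$.

Choose the usual basis $v_{\Delta,i}$, $i\in\Delta$, for the segments of $M$. A commuting map of degree $-1$ from $\Delta'=[k',l']$ to $\Delta=[k,l]$ is determined by the image of $v_{\Delta',k'}$. A nonzero such map exists exactly when $k\le k'-1\le l<l'$, that is, when $(\Delta,\Delta')$ is linked. So the commuting maps are
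$$\xi=\sum_{(\Delta,\Delta')\text{ linked}}t_{\Delta\Delta'}\,\xi_{\Delta\Delta'},\qquad \xi_{\Delta\Delta'}(v_{\Delta',i+1})=v_{\Delta,i},$$
where $v_{\Delta,i}=0$ for $i\notin\Delta$.

The product $\xi_{\Delta\Delta'}\xi_{\Delta'\Delta''}$ sends the generator $v_{\Delta'',k''}$ to $v_{\Delta,k''-2}$. It is therefore nonzero exactly when the triple is linked. Distinct triples give distinct monomials $t_{\Delta\Delta'}t_{\Delta'\Delta''}$. Hence $\xi^2$ vanishes identically if and only if there is no linked triple.

The nonzero entries of the matrix of $\xi:W_{i+1}\to W_i$ are the independent variables $t_{\Delta\Delta'}$ with $i\in\Delta$ and $i+1\in\Delta'$. Expanding its minors shows that its generic rank is $r_i(M)$.

Thus $M$ is excessive exactly when $\mathcal O_M^\vee$ consists of complexes, and these complexes have ranks $r(M)$. Orbits of complexes are classified by their ranks, subject only to $r_{i-1}+r_i\le d_i$. This proves the bijection. ∎

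### Proof of Theorem 2(b)

By Theorem 1, we must compute the cohomology of $\mathrm{Gr}_x(N)$, where $N$ is the general representation of dimension vector $h$. Each composite $N_i\to N_j$ has rank $\min_{i\le k\le j}h_k$.

Choose the subspaces $U_i\subset N_i$ one at a time, in increasing lexicographic order of $(h_i,i)$. At each stage require compatibility with all composites between the vertices chosen so far.

When we reach $i$, the nearest chosen vertices are $p=p(i)$ and $s=s(i)$, where we set $N_0=N_{n+1}=0$. The map $N_p\to N_i$ is injective and $N_i\to N_s$ is surjective. The only new condition is that $U_i$ lie between the image of $U_p$ and the preimage of $U_s$. These are nested subbundles, of rank $x_p$ and corank $y_s$ respectively.

So this step is a Grassmann bundle, possibly empty, whose fibre has Poincaré polynomial $g(x_i-x_p,\,y_i-y_s)$. Leray–Hirsch gives (1). ∎

### Proof of Corollary 3

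The variety $\mathrm{Gr}_x(N)$ is nonempty exactly when
$$x,y\ge0,\qquad \min_{i\le k\le j}h_k\le y_i+x_j\quad(1\le i\le j\le n). \tag{11}$$
For necessity, the image of $U_i$ in $N_j$ has dimension at least $\min_{i\le k\le j} h_k-y_i$ and at most $x_j$. For sufficiency, apply (11) to the pairs $(p(i),i)$ and $(i,s(i))$. This gives $x_{p(i)}\le x_i$ and $y_{s(i)}\le y_i$; the cases $p(i)=0$ and $s(i)=n+1$ follow from $x,y\geq 0$. So (1) is nonzero.

In the flag case $x_i=i-r_i$ and $y_i=n+1-i-r_{i-1}$, and (11) becomes (2).

The orbit $\mathcal O_M$ is dual to the orbit of complexes of ranks $r$. The Knight–Zelevinsky formula [KZ], as specialized in [FR1, §5.3], gives
$$\operatorname{rk}(M_i\to M_j)=n+1-\max_{i\le k\le l\le m\le j}\big(r_{l-1}+r_l-r_{k-1}-r_m\big).$$
By [CFFFR], the flat locus is defined by $\operatorname{rk}(M_i\to M_j)\ge n-j+i$ for $i<j$. This is equivalent to (3).

The corank of $M_i\to M_{i+1}$ is $\max(0,\,r_i-r_{i-1},\,r_i-r_{i+1})$. So $M\in\mathcal U_n$ exactly when $r$ is a Motzkin path. For such a path $x$ is nondecreasing and $y$ is nonincreasing, so (1) is nonzero. ∎

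In particular, $M\mapsto r(M)$ inverts the Fang–Reineke parametrization without the recursion used in [CEM].

## 5. Examples and specialization maps

For $n\le5$, every sequence with $0\le r_i\le\min(i,n-i)$ satisfies (2). For $n=6$, exactly the four sequences with $(r_2,r_3,r_4)=(2,0,2)$ fail. One of them, $(r_1,\dots,r_5)=(1,2,0,2,1)$, satisfies (3). So in the flat locus the absence of linked triples no longer suffices for a support of the flag family. For $n=1,\dots,6$ the numbers of supports in $R$ are $1,2,4,12,36,140$.

For $n=4$, formula (1) gives the following multiplicities over $\mathcal U_4$, where $[m]=1+q+\dots+q^{m-1}$.

| $r_1r_2r_3$ | 000 | 100, 001 | 010 | 101 | 110, 011 | 111 | 121 |
|---|---|---|---|---|---|---|---|
| multiplicity | $[2][3][4][5]$ | $[3]^2[4]$ | $[2]^2[3][4]$ | $\binom42_q$ | $[2][3]^2$ | $[2][3]$ | $1$ |

The problem in [CEM] asks for $V_{M,e}$ in terms of specialization maps or their combinatorial counterpart. By Theorem 1, up to shift, $V_{M,e}$ is the image of one specialization map in the sense of [CEFF]: the map from the semisimple representation of dimension vector $\dim N_M$ to $N_M$, in subdimension $e-u$. In equioriented type $A$, its dimension is the number of successor-closed subdiagrams of $N_M$ of weight $e-r$. Indeed, the cohomology is even, and these subdiagrams are the fixed points of the torus rescaling the segments.

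It is observed in [CEM] that $V_{M,e}$ lies in the joint kernel of the specialization maps out of $H^*(\mathrm{Gr}_e(M))$. This inclusion can be strict. In $\mathcal U_4$, with maps $f_1,f_2,f_3$, the closure of the orbit $111$ is given by
$$\operatorname{rk}f_1=\operatorname{rk}f_3=4,\qquad\det(f_2:\operatorname{im}f_1\to W_3/\ker f_3)=0 .$$
It is singular exactly along the orbit $121$, where this $4\times4$ matrix has corank two. The transverse singularity is a three-dimensional quadric cone, so its $IC$ sheaf has a rank-one cohomology sheaf supported on the orbit $121$. By the table, the joint kernel there has dimension at least $1+6$, whereas $V_{M,e}$ has dimension $1$.
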